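\documentclass[prb,twocolumn]{revtex4}
\usepackage{times,amsmath,amssymb}
\begin{document}

\title{Normal-Fluid Density of Superfluid Films Adsorbed on
Substrates of Arbitrary Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Landau model of thermally excited third sound is solved for a uniform
film on a substrate of arbitrary shape and connectivity. At any ratio of
thermal wavelength to pore size, the normal-fluid density is an explicit
flow-weighted average of the thermal energy densities of the film at rest.
Its second temperature derivative is determined locally, by the geometry
within a fraction of a thermal wavelength. Large smooth pores therefore
give the flat-film $T^3$ law, with no $T^2$ term at any order. Long narrow
necks between grains give a $T^2$ normal fluid together with a $T^2$ heat
capacity, while short contacts do not. The normal fluid observed by Cho and
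Williams in alumina powder has about the size of the flat-film term, but
within this model its $T^2$ form cannot come from the shape of the pores.
\end{abstract}

\maketitle

\section{Introduction}

Landau identified the normal component of superfluid $^4$He with its gas of
thermal excitations.\cite{khal} The power of $T$ with which it grows then
counts the directions in which the excitations can move. In an adsorbed film
the excitations are third sound. On a flat substrate, where its velocity is
$c$, the areal normal-fluid density is\cite{rutledge}
\begin{equation}
\sigma_n=\frac{3\zeta(3)}{2\pi}\,\frac{(k_BT)^3}{\hbar^2c^4}\;.
\label{flat}
\end{equation}
In an infinite cylindrical pore of diameter $D$, with only the axial modes
excited, it is instead\cite{saam,cho}
\begin{equation}
\sigma_n=\frac{(k_BT)^2}{3\hbar Dc^3}\;.
\label{pore}
\end{equation}

Cho and Williams\cite{cho} found a normal fraction $\beta'T^2$ in films on
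packed alumina powder, and fitted its dependence on coverage with
Eq.~\eqref{pore}. They could not explain why a powder should act as a set of
cylinders, and suggested the orientation of the pores or the contacts between
grains as possible causes. They also noted that films in Vycor have a heat
capacity nearer to $T^2$ than to the linear law of a cylinder, and they called
for a theory of the multiply connected geometry.

The theories now available cover limiting cases. Berger, Prokof'ev, and
Svistunov\cite{bps} have extended Landau's formula to media without Galilean
invariance. Their result, a $T^4$ law in three dimensions, holds when the
thermal wavelength exceeds every scale of the structure.
M\"uller\cite{muller} has treated a Bose gas at finite temperature to second
order in a random potential. The sphere has been solved by
symmetry,\cite{tononi} and high-temperature expansions are known for free
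fields on stationary backgrounds.\cite{stationary} A powder, however, is
neither symmetric nor weakly inhomogeneous, and its pores are not small
compared with the thermal wavelength.

Here the Landau model is solved with none of these restrictions. The main
result, Eq.~\eqref{main}, contains Eqs.~\eqref{flat} and \eqref{pore} and the
$T^4$ law as limits. We use it to decide when a substrate can be modeled by
cylindrical pores, and to work out the role of the contacts between grains.

\section{Model}

The film covers a smooth connected surface. We take the surface to be
periodic, with a cell of area $A$ and volume $\Omega$. The cell can be
arbitrarily large and can hold any arrangement of grains. The mobile part of
the film has areal density $\rho$, velocity $\nabla\Phi$, and energy
\begin{equation}
H=\int\left[\tfrac12\rho|\nabla\Phi|^2+w(\rho)\right]dA\;.
\end{equation}
At rest $\rho$ has the uniform value $\sigma$. We define
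$c^2=\sigma w''(\sigma)$, the compressibility $\chi=\sigma/c^2$, the
Gr\"uneisen constant $\gamma=d\ln c/d\ln\sigma$, and the thermal length
$\lambda=\hbar c/k_BT$.

The assumptions are those behind Eqs.~\eqref{flat} and \eqref{pore}: the
excitations do not interact, third sound has no dispersion, and no vortices or
circulating currents are excited. The word ``exact'' below refers to this
model. Zero-point energy does not depend on $T$ and is absorbed in the $T=0$
quantities.

A superflow along the unit vector $\mathbf e$ is imposed by making $\Phi$
increase by $U\mathbf e\cdot\mathbf L$ under each lattice translation
$\mathbf L$. The steady velocity is $\mathbf v=U\mathbf u+O(U^3)$, where
$\mathbf u=\nabla\theta$ is periodic and $\Delta\theta=0$, with $\Delta$ the
Laplacian of the surface. We need both the area average $\overline f$ and the
flow-weighted average
\begin{equation}
\langle f\rangle=n^2\,\overline{|\mathbf u|^2f}\;,\qquad
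n^{-2}=\overline{|\mathbf u|^2}\;.
\end{equation}
Here $n$ is the index of refraction, and the third-sound velocity measured
along a principal axis of the sample is $c_3=c/n$. The normal-fluid density is
defined by writing the free energy of the flow at fixed total mass as
$\frac12(\sigma-\sigma_n)U^2\int|\mathbf u|^2dA$. This is the normalization of
a torsion oscillator calibrated at $T=0$.

By Bernoulli's law, the flow changes the local density and compressibility at
order $U^2$ by
\begin{equation}
\frac{\delta\sigma}{\sigma}
=-\frac{U^2}{2c^2}\left(|\mathbf u|^2-\overline{|\mathbf u|^2}\right),
\quad
\frac{\delta\chi}{\chi}=(1-2\gamma)\frac{\delta\sigma}{\sigma}\;.
\label{bern}
\end{equation}
The steady state makes $H$ stationary at fixed mass and fixed $U$. Its
distortion by the excitations therefore does not affect the free energy at
first order, and we need only the small oscillations about it.

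An oscillation $\varphi e^{-i\omega t}$ of the potential is a stationary point
of the quadratic form
\begin{equation}
Q_\omega=\!\int\!\Big[(\sigma+\delta\sigma)|\nabla\varphi|^2
-(\chi+\delta\chi)|\omega\varphi+i\mathbf v\cdot\nabla\varphi|^2\Big]dA .
\label{Q}
\end{equation}
Fix a Bloch vector $\mathbf q\ne0$ and take $U$ small. For each $\varphi$,
$Q_\omega$ is a quadratic polynomial in $\omega$ with positive constant term
and negative leading coefficient. It changes sign once for $\omega>0$, going
downward. The number of modes with frequency between $0$ and $\omega$ thus
equals the number of negative eigenvalues of $Q_\omega$. If $N(\omega)$ is the
average of this number over the Brillouin zone, the thermal free energy per
cell is
\begin{equation}
F=-\hbar\int_0^\infty\frac{N(\omega)\,d\omega}{e^{\hbar\omega/k_BT}-1}\;.
\label{F}
\end{equation}

The obstacle is the Doppler term of $Q_\omega$, linear in $U$, which couples
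the modes of an irregular surface to one another. It can be removed by a
substitution due to Taylor\cite{taylor} in aeroacoustics,
\begin{equation}
\varphi=e^{-i\omega U\theta/c^2}\,\psi\;.
\end{equation}
With $J=\mathrm{Im}(\psi^*\mathbf u\cdot\nabla\psi)$ one finds
\begin{align}
|\nabla\varphi|^2&=|\nabla\psi|^2-\frac{2\omega UJ}{c^2}
+\frac{\omega^2U^2|\mathbf u|^2}{c^4}|\psi|^2,\nonumber\\
|\omega\varphi+i\mathbf v\cdot\nabla\varphi|^2
&=\omega^2\Big(1+\frac{2U^2|\mathbf u|^2}{c^2}\Big)|\psi|^2-2\omega UJ
\nonumber\\
&\quad+U^2|\mathbf u\cdot\nabla\psi|^2+O(U^3)\;.
\end{align}
Since $\sigma=\chi c^2$, the terms in $J$ cancel from Eq.~\eqref{Q}, leaving
\begin{align}
\tilde Q_\omega=\int\Big[&(\sigma+\delta\sigma)|\nabla\psi|^2
-\chi U^2|\mathbf u\cdot\nabla\psi|^2\nonumber\\
&-\omega^2\Big(\chi+\delta\chi+\frac{\chi U^2|\mathbf u|^2}{c^2}\Big)
|\psi|^2\Big]dA\;.
\label{Qt}
\end{align}

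Two points must be checked. First, $\theta$ is not periodic, so $\psi$ has the
Bloch vector $\mathbf q+\omega U\mathbf e/c^2$. At fixed $\omega$ this is a
rigid shift of the zone, which leaves $N(\omega)$ unchanged. This is the step
that allows any connectivity.

Second, the omitted terms are bounded by
$C|U|^3\int(\sigma|\nabla\psi|^2+\chi\omega^2|\psi|^2)dA$, with $C$ independent
of $\omega$ and $\mathbf q$. By the minimax principle, $N(\omega)$ lies between
the counting functions of $\tilde Q$ at the frequencies
$\omega(1\pm C'|U|^3)$. Replacing $Q$ by $\tilde Q$ in Eq.~\eqref{F} therefore
changes $F$ only at order $U^3$.

\section{Results}

Let $\psi_m$ be the normalized modes of the film at rest,
$-\Delta\psi_m=k_m^2\psi_m$, and let sums over $m$ include the zone average.
Each mode has thermal energy $\varepsilon_m=\varepsilon(k_m)$, where
$\varepsilon(k)=\hbar ck/(e^{\lambda k}-1)$. Define
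\begin{equation}
V=\sum_m\varepsilon_m|\psi_m|^2,\quad
K_{ij}=\sum_m\frac{\varepsilon_m}{k_m^2}\,
\mathrm{Re}\,(\partial_i\psi_m^*\,\partial_j\psi_m).
\end{equation}
Write $K$ for the trace of $K_{ij}$ and $K_\parallel$ for its diagonal
component along $\mathbf u$. Then $V$ and $K$ are twice the local potential and
kinetic energy densities, and $\overline V=\overline K$ is the thermal energy
per unit area. The exact normal-fluid density is
\begin{equation}
\boxed{\;c^2\sigma_n=\langle V+K_\parallel\rangle
+\tfrac12\langle K-V\rangle
+\gamma\big(\langle V\rangle-\overline V\big).\;}
\label{main}
\end{equation}

To derive this, note that Eq.~\eqref{Qt} is an ordinary eigenvalue problem for
$\omega^2$, perturbed only at order $U^2$. First-order perturbation theory
gives
\begin{align}
\frac{\delta\omega_m}{\omega_m}=\frac12\int\Big[
&\frac{\delta\sigma}{\sigma}\frac{|\nabla\psi_m|^2}{k_m^2}
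-\frac{U^2|\mathbf u\cdot\nabla\psi_m|^2}{c^2k_m^2}\nonumber\\
&-\Big(\frac{\delta\chi}{\chi}+\frac{U^2|\mathbf u|^2}{c^2}\Big)|\psi_m|^2
\Big]dA\;.
\end{align}
The free energy changes by
$\delta F=\sum_m\varepsilon_m\,\delta\omega_m/\omega_m$, a trace that is
unaffected by degeneracies. Inserting Eq.~\eqref{bern},
\begin{align}
\delta F=-\frac{U^2}{2c^2}\int\Big\{&|\mathbf u|^2(V+K_\parallel)
+\big(|\mathbf u|^2-\overline{|\mathbf u|^2}\big)\nonumber\\
&\times\big[\tfrac12K+(\gamma-\tfrac12)V\big]\Big\}dA\;.
\end{align}
Dividing by $-\frac12U^2\int|\mathbf u|^2dA$ and using
$\overline K=\overline V$ gives Eq.~\eqref{main}.

The first term of Eq.~\eqref{main} is a local form of Landau's result, energy
plus pressure. The other two arise because the flow moves mass from fast
regions to slow ones. The normal fluid samples the surface with the weight
$|\mathbf u|^2$, whereas the heat capacity $A\,\partial_T\overline V$ samples
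it uniformly. The two need not show the same dimensionality.

Three limits provide checks. On a plane,
$V=K=2K_\parallel=\zeta(3)k_BT/\pi\lambda^2$, which gives Eq.~\eqref{flat}. On
a cylinder with $D\ll\lambda$, $V=K=K_\parallel=k_BT/6D\lambda$, which gives
Eq.~\eqref{pore}.

The third limit is $T\to0$ in a sample connected in three dimensions. Let
$\theta^b$ and $\mathbf u^b$ describe the flow along axis $b$, and suppose that
$\overline{|\mathbf u|^2}$ and $\overline{|\mathbf u|^4}$ do not depend on
$\mathbf e$. The excited modes are
$\psi\simeq A^{-1/2}\exp(i\sum_bq_b\theta^b)$ with $k=q/n$. Hence
\[
V=\overline V=\frac{\pi^2n^3\Omega k_BT}{30A\lambda^3}\;,\qquad
K_{ij}=\frac{n^2\overline V}{3}\sum_bu^b_iu^b_j\;.
\]
Taking the Laplacian with respect to $\mathbf e$ of
$\overline{|\sum_be_b\mathbf u^b|^4}\propto|\mathbf e|^4$ shows that
$\sum_b[(\mathbf u\cdot\mathbf u^b)^2+\frac12|\mathbf u|^2|\mathbf u^b|^2]$ has
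area average $\frac52\overline{|\mathbf u|^4}$. Equation~\eqref{main} becomes
\begin{equation}
\sigma_n=\frac{\overline V}{c^2}
\left(\frac12+\frac56\,n^4\,\overline{|\mathbf u|^4}\right)\propto T^4 ,
\end{equation}
in agreement\cite{check} with Ref.~\onlinecite{bps}.

To test for a $T^2$ law at intermediate temperatures we define
\begin{equation}
\beta'(T)=\frac1{2\sigma}\frac{\partial^2\sigma_n}{\partial T^2}\;,
\end{equation}
which is the constant $\beta'$ when that law holds. This quantity is local, in
the following sense. If two surfaces coincide within a distance $d$ of a point,
their values of $\partial_T^2V$ and $\partial_T^2K_{ij}$ at that point differ,
as $\lambda\to0$, by
\begin{equation}
O\big(e^{-4\pi d'/\lambda}\big)\quad\text{for every } d'<d\;.
\label{local}
\end{equation}

The proof uses the finite speed of waves, as in Ref.~\onlinecite{cgt}. We have
\begin{equation}
\partial_T^2\varepsilon=\frac{k_B}{T}W(\lambda^2k^2),\quad
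W(y^2)=y^2\frac{d^2}{dy^2}\frac{y}{e^y-1}\;.
\end{equation}
The only odd part of $y/(e^y-1)$ is $-y/2$, so $W$ is regular at the origin,
with $W(z)=z/6+O(z^2)$. Both $W$ and $W/k^2$ are therefore even functions of
$k$, analytic for $|\mathrm{Im}\,k|<2\pi/\lambda$, and exponentially small at
large real $k$. Each can be written as $\int\hat f(s)\cos(ks)\,ds$, where
$\hat f$ and its derivatives decay at any exponential rate below
$2\pi/\lambda$.

It follows that $\partial_T^2V$ and $\partial_T^2K_{ij}$ are such integrals of
the kernel of $\cos(s\sqrt{-\Delta})$, or of its mixed derivative, at coincident
points. This kernel describes waves of unit speed, so it is the same on both
surfaces for $|s|<2d$. A smooth cutoff isolates the remaining part of $\hat f$.
Its transform is $O(e^{-4\pi d'/\lambda})$ and decays faster than any power of
$k$, while the local mode sums grow only as a power of $k$. This proves
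Eq.~\eqref{local}.

For a smooth surface the local terms can now be expanded in $\lambda/R$, where
$R$ is the smallest length of the geometry. With $\kappa$ the Gaussian
curvature, the heat kernel on the diagonal is\cite{heat}
\begin{equation}
P_t\sim\frac1{4\pi t}\Big[1+\frac{\kappa t}{3}
+\frac{(\kappa^2+\Delta\kappa)t^2}{15}+\dots\Big].
\end{equation}
Its mixed derivative is $g_{ij}/8\pi t^2+O(t^0)$, also in integer powers of
$t$, where $g_{ij}$ is the metric. A $1/t$ term would have to be a multiple of
$\kappa g_{ij}$. It is absent because the trace equals
$(\frac12\Delta-\partial_t)P_t$, which has no such term.

The expansion of $f(-\lambda^2\Delta)$, for smooth and rapidly decreasing $f$,
follows\cite{heat} by replacing $t^{-2}$ with $\lambda^{-4}\int zf\,dz$,
$t^{-1}$ with $\lambda^{-2}\int f\,dz$, and $t^p$ with
$(-\lambda^2)^pf^{(p)}(0)$ for $p\ge0$. We take $f=W$ for $V$ and $f=W/z$ for
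$K_{ij}$. Since $W(0)=0$ and $\int_0^\infty W\,dz=24\zeta(3)$,
Eq.~\eqref{main} gives
\begin{equation}
\beta'(T)=\frac{9\zeta(3)k_B^3T}{2\pi\hbar^2c^4\sigma}
\Big[1+O\Big(\frac{\lambda^4}{R^4}\Big)\Big].
\label{smooth}
\end{equation}

The prefactor is that of the flat film. The bracket contains only even powers
of $\lambda$, so $\sigma_n$ has no $T^2$ term at any order. Neither the
orientation of the pores nor the index of refraction appears in the leading
term. The first correction is also numerically small. In a region of constant
curvature $\pm R^{-2}$ it multiplies $\partial_T^2V$ and $\partial_T^2K_{ij}$ by
\begin{equation}
1-\frac{\lambda^4}{2160\,\zeta(3)R^4}
\simeq1-\Big(\frac{\lambda}{7R}\Big)^4 .
\label{curv}
\end{equation}

A $T^2$ law thus needs features small compared with $\lambda$, such as the
contacts proposed in Ref.~\onlinecite{cho}. Consider first smooth grains of
size $R$, joined in any pattern by cylindrical necks of lengths $\ell_\alpha$
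and diameters $D_\alpha$. We work to leading order as the $D_\alpha$ tend to
zero in fixed ratios.

The necks then hold all the kinetic energy of the flow, apart from a fraction
of order $(D/\ell)\ln(R/D)$. The share $p_\alpha$ in each neck is its share of
the dissipation in a network of resistances $\ell_\alpha/\pi D_\alpha$. The
spectrum tends to that of the separate grains, together with that of the necks
with nodes at their ends.\cite{anne} The modes fall into three families.

(i) The nonuniform modes of the grains have vanishing weight in the necks.

(ii) The standing waves of neck $\alpha$ have $k=\pi j/\ell_\alpha$. They
contribute $E_\alpha=\sum_{j\ge1}\varepsilon(\pi j/\ell_\alpha)$ to the
integrals of both $V$ and $K$ over that neck.

(iii) The remaining modes are constant on each grain and linear along each
neck. Their frequencies tend to zero, so each has energy $k_BT$. They
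contribute to $K$ in the necks, but negligibly to $V$. Their normalized
gradients form an orthonormal basis of the potential flows on the network, and
their weights in neck $\alpha$ add up to a diagonal element $r_\alpha$ of the
projector onto those flows. This is the effective resistance between the ends
of the neck divided by the resistance of the neck alone, so $0<r_\alpha\le1$.

In the necks $K_\parallel=K$, and $\overline V$ is negligible compared with the
neck values, which are of order $1/D$. Equation~\eqref{main} gives, for any
$\lambda/\ell_\alpha$,
\begin{equation}
c^2\sigma_n=\sum_\alpha p_\alpha\,
\frac{(2+\gamma)E_\alpha+\frac32r_\alpha k_BT}{\pi D_\alpha\ell_\alpha}\;.
\label{necks}
\end{equation}
Poisson summation yields
\[
E_\alpha=k_BT\Big(\frac{\pi\ell_\alpha}{6\lambda}-\frac12\Big)
+\frac{\pi\hbar c}{24\ell_\alpha}\;,
\]
up to terms that fall off as $e^{-4\pi\ell_\alpha/\lambda}$. Throughout the
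range $D_\alpha\ll\lambda\ll\ell_\alpha$ there is therefore a true $T^2$ law,
with
\begin{equation}
\beta'=\Big(1+\frac\gamma2\Big)\frac{k_B^2}{3\hbar c^3\sigma}
\sum_\alpha\frac{p_\alpha}{D_\alpha}\;.
\label{betaneck}
\end{equation}

This replaces the pore diameter of Eq.~\eqref{pore} by a flow-weighted neck
diameter. It also contains a Gr\"uneisen factor that a uniform cylinder lacks,
and it involves $c$ rather than $c_3$. In the same range a neck has heat
capacity $\pi k_B\ell_\alpha/3\lambda$, while the grains contribute
$3\zeta(3)k_B/\pi\lambda^2$ per unit area if $\lambda\ll R$. For a fixed number
of necks per grain and $R^2\gg\ell\lambda$, the grains dominate. The heat
capacity and the normal fluid then both vary as $T^2$.

Short contacts behave differently. Let two flat facets be joined by a smooth
neck with rotational and mirror symmetry, all of whose dimensions are of order
$a\ll\lambda$. By Eq.~\eqref{local}, facets much larger than $\lambda$ can be
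replaced by infinite planes. The flow through the contact is proportional to
$\nabla h$, where $h$ is harmonic and equals $\pm\ln(r/a)$ on the two facets.
This fixes $a$.

For $ka\ll1$, the axisymmetric modes that are odd under the reflection are
\begin{equation}
\psi_k=\pm\sqrt{\frac{k}{4\pi}}\;
\frac{J_0(ka)Y_0(kr)-Y_0(ka)J_0(kr)}{|H_0(ka)|}\;,
\end{equation}
normalized to $\delta(k-k')$, with $H_0$ the Hankel function. For $kr\ll1$ the
signed numerator reduces to $2h/\pi$, so near the contact
\begin{equation}
K_\parallel=K=\frac{|\nabla h|^2}{\pi^3}
\int_0^\infty\frac{\varepsilon(k)\,dk}{k\,|H_0(ka)|^2}\;.
\end{equation}
The other modes have gradients of order $k$ or less relative to their amplitude
far away. Their contribution, like $V$, is only of the flat-film order
$k_BT/\lambda^2$.

To leading logarithmic accuracy $|H_0|=(2/\pi)\ln(\lambda/a)$, and
$\int_0^\infty\partial_T^2\varepsilon\,dk/k=k_B/T$. The contacts thus add to
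$\beta'$ the term
\begin{equation}
\beta'_{\rm contact}(T)=
\frac{3k_B\,\langle|\nabla h|^2\rangle}
{16\pi\sigma c^2\,T\ln^2(\lambda/a)}\;,
\end{equation}
where the average is dominated by the regions $r\sim a$. This falls roughly as
$1/T$, while the flat-film term rises as $T$. Their sum can pass through a
minimum, but it has no plateau. A contact acts as a one-dimensional channel
only if it is both narrower and longer than $\lambda$.

\section{Discussion}

For one pure $^4$He film, Ref.~\onlinecite{cho} reports $\sigma=2.565$
ng/cm$^2$ and $\beta'=0.36$ K$^{-2}$, fitted below about 0.23 K. The sample has
$n=1.67$, and its data were described by Eq.~\eqref{pore} with the velocity
$c_3$ and $D=48$ \AA. Inverting that fit gives $c_3\approx24$ m/s, and hence
$c\approx40$ m/s. The thermal length is then 61 \AA\ at 50 mK and 13 \AA\ at
0.23 K.

With this $c$, Eq.~\eqref{flat} gives $\sigma_n/\sigma\approx2.1\,(T/{\rm
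K})^3$. This equals the measured $\beta'T^2$ at 0.17 K, inside the fitted
range. No one-dimensional enhancement is needed to account for the amount of
normal fluid.

The pores cannot account for its exponent. For a radius of curvature of 50 \AA,
half the estimated pore size, the correction in Eq.~\eqref{curv} is below
$10^{-3}$ at 50 mK and smaller at higher temperatures. Even the fitted cylinder
is not one-dimensional there. It coincides with a plane out to $d=\pi D/2$, so
the exponent in Eq.~\eqref{local} already exceeds 15. Anisotropic scattering
cannot help either, since Eq.~\eqref{main} is an equilibrium result and contains
no scattering rates.

The necks of Eq.~\eqref{betaneck} would give the right exponent. To match the
data they would need a diameter
$(1+\gamma/2)\times48\,\text{\AA}/n^3$, or 10--13 \AA\ for
$0\le\gamma\le\frac12$. That is only a few atomic spacings. Nor does the
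observed dependence on coverage identify the mechanism. For a given geometry,
Eq.~\eqref{main} makes $c^2\sigma_n/k_BT$ a function of $\lambda$ and $\gamma$
alone. Wherever it mimics a $T^2$ law, the coefficient carries the same factor
$1/c^3\sigma$ as Eq.~\eqref{pore}.

We have therefore excluded the cylindrical-pore interpretation within the
Landau model, but we have not derived the measured exponent. The fitted length
points to effects on the atomic scale, such as roughness, nonuniform coverage,
or dispersion. The added $^3$He of the mixture films is also outside our model.

Dispersion\cite{rutledge} is a plausible candidate, though the following is
only an estimate. For $\omega=ck(1+\xi^2k^2)^{1/2}$, Landau's formula on a plane
gives $\sigma_n=k_BT\,I(\tau)/8\pi\xi^2c^2$, where $\tau=2\xi/\lambda$ and
\begin{align}
I(\tau)&=\int_0^\infty
\frac{y\,[1-(1+\tau^2y^2)^{-1/2}]}{4\sinh^2(y/2)}\,dy\nonumber\\
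&=1+\ln\frac\tau2+\frac1{2\tau}-\frac1{12\tau^2}
+\frac{\zeta(3)}{8\pi^2\tau^3}-\dots
\end{align}
The ratio $I/\tau$ has a broad maximum of about 0.76 near $\tau=0.7$. Around it
a flat film imitates Eq.~\eqref{pore} with $D\approx5.5\,\xi$. The Bogoliubov
value $\xi=\hbar/2m_4c\approx2$ \AA\ gives 11 \AA, close to the required
$48\,\text{\AA}/n^3\approx10$ \AA. The maximum lies near 0.5 K, however, above
the fitted range, so this is not a fit to the data.

These conclusions can be tested by changing the grain size while keeping the
surface material and coverage fixed. Equation~\eqref{pore} predicts that
$\beta'$ varies inversely with the pore size. Equation~\eqref{smooth} predicts
that $\beta'(T)$ does not change at all, as long as the pores remain large
compared with $\lambda/7$.

\end{document}
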